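\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nab}{\nabla}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Area}{area}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\inj}{inj}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\begin{document}
\title{Estimates for $J$-curves by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fish's $\epsilon$-regularity theorem for the second fundamental form of a $J$-curve in an almost Hermitian manifold, with or without Lagrangian boundary. The result is a single inequality with an absolute constant. Its proof uses Stokes' theorem and Riemannian comparison, and needs no graphical parameterization, Schauder estimate or limit of curves. One explicit test function supplies both the required mean value inequality and Fish's extrinsic monotonicity theorem. The bounds on higher derivatives and on local graphs follow afterwards from the same lemmas.
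\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Compactness theory for the pseudo-holomorphic curves of Gromov \cite{Gr} usually treats them as maps from Riemann surfaces. To prove a compactness theorem which is local in the target \cite{F2}, Fish treated them as submanifolds of bounded mean curvature. The estimates for this approach were established in \cite{F1}. They are extrinsic monotonicity, bounds for graphical parameterizations, and finally $\epsilon$-regularity of the second fundamental form $B$.

In \cite{F1} the last of these is reached by a long route. One constructs uniform local graphs, writes the mean curvature system in these coordinates, applies Schauder theory to bound $\nab B$, and concludes by rescaling and contradiction. Each step is then repeated along a Lagrangian boundary, in adapted coordinates.

The aim of this article is to replace that route by a direct computation. For a suitable unit tangent field $e$, the vector $B(e,e)$ determines $B$ up to an ambient error. It satisfies a Cauchy--Riemann inequality, and along the boundary it is tangent to the Lagrangian. One application of Stokes' theorem shows that its square length is a weak subsolution, and a second gives the mean value inequality. The boundary terms vanish both times, so one argument covers the interior and the boundary.

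\subsection{Statement of results}

We keep the lettering of \cite{F1}, and refer to that paper by the numbering of its arXiv version. A curve of Type $i$ has $i$ totally geodesic Lagrangian boundary conditions; the definitions are recalled in Section \ref{sec:def}. We write $\Ball_r(p)$ for open balls in $M$, $D_r(\zeta)$ for open intrinsic balls in the curve, $H$ for the mean curvature vector, and $\nu$ for the outward conormal.

The first result contains Theorems A, 1 and 2 of \cite{F1}, with the two corrections explained in Remark \ref{rem:corrections}.

\begin{thmA}[Monotonicity]
Let $u:S\to M$ be a $J$-curve of Type 0, 1 or 2, and suppose $|K_{sec}|\le C^2/4$ and $|H|\le C/2$ for some $C>0$. According to the Type, let $p$ lie in $M$, in $L_1$, or in $L_1\cap L_2$. Let $0<b\le\min(\inj(p),2/C)$, and assume that each $L_i\cap\Ball_b(p)$ is connected. Let $\lambda\ge0$, and let $f\in C^2(S)$ satisfy
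\[
f\ge0,\qquad \Delta f\ge-\lambda b^{-2}f,\qquad \partial_\nu f\le0\ \text{ along the Lagrangian boundary}.
\]
In Type 2 assume also that $\int_S|\nab f|^2<\infty$. Then, with $\beta=\dist(p,u(\cdot))$ and $0<a<b$,
\[
e^{\frac{\lambda a}{2b}+2Ca}\,a^{-2}\int_{\{\beta\le a\}}f\ \le\ e^{\frac\lambda2+2Cb}\,b^{-2}\int_{\{\beta<b\}}f .
\]
\end{thmA}

The second result contains Theorem B of \cite{F1}. For us it is a by-product, and it is not used in the other proofs.

\begin{thmB}[Graphs]
Given $\epsilon>0$, there are constants $r_0>0$ and $C_0,C_1,\dots$, depending only on $\epsilon$ and the ambient geometry, for which the following is true. Let $u:S\to M$ be an immersed $J$-curve of Type 0 or 1 with $|B|\le1$, and let $\dist(u(\zeta),\partial M)\ge\epsilon$. Then $|\nab^kB(\zeta)|\le C_k$ for all $k$. In Type 0 there are normal coordinates $\Phi$ centered at $u(\zeta)$, and a map $\psi$ from the Euclidean disk of radius $r_0$ to $S$ with $\psi(0)=\zeta$, such that
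\[
\tilde u:=\Phi\circ u\circ\psi=(s,t,\tilde u^3,\dots,\tilde u^{2n}),\qquad d\tilde u^i(0)=0\ \ (i\ge3),\qquad \|\tilde u\|_{C^k}\le C_k .
\]
At a point $\zeta$ of the Lagrangian boundary, the same holds with a half-disk and $L$-adapted coordinates.
\end{thmB}

Our main result needs one definition. Say that the geometry is \emph{$\Lambda$-bounded} on $U\subset M$, where $\Lambda>0$, if at every $q\in U$
\[
|R|\le\Lambda^2,\qquad|\nab J|\le\Lambda,\qquad|\nab^2J|\le\Lambda^2,\qquad\inj(q)\ge1/\Lambda,
\]
and, in Type 1, $L\cap\Ball_{1/\Lambda}(q)$ is connected for every $q\in L\cap U$.

\begin{thmC}[$\epsilon$-regularity]
There is an absolute constant $C_*$ for which the following is true. Let $u:S\to M$ be an immersed $J$-curve of Type 0 or 1, let $\zeta\in S$ and $0<r\le1/\Lambda$, and suppose the geometry is $\Lambda$-bounded on $\Ball_r(u(\zeta))$. Then
\begin{equation}\label{eq:main}
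\min\big\{1,\ r^2|B(\zeta)|^2\big\}\ \le\ C_*\Big(\int_{D_r(\zeta)}|B|^2+\Lambda^2r^2\Big).
\end{equation}
\end{thmC}

Theorems C, 5 and 6 of \cite{F1}, with their uniform constants, follow at once; see Corollary \ref{cor:fish}. Inequality \eqref{eq:main} is somewhat stronger than those results, since it is quantitative and uses two derivatives of $g$ and $J$ without H\"older bounds.

Theorems 3 and 4 of \cite{F1} refine Theorem B by bounding $\|\tilde u\|_{C^{m,\alpha}}$ in terms of the $C^{m-1,\alpha}$ norms of $g$ and $J$. We do not reprove that count of derivatives. It was needed there for $\epsilon$-regularity, and here it is not.

\subsection{Earlier work}

The model for Theorem C is the estimate of Choi and Schoen \cite{CS}, and we use their choice of a point of nearly maximal curvature, often called the Heinz trick. For minimal surfaces in $\R^3$ their estimate follows from Simons' inequality and the mean value inequality \cite{CM}. The closest argument to ours is that of Bourni and Tinaglia \cite{BT}. They treat surfaces in $\R^3$ with $H\in W^{1,p}$, away from the boundary, by integrating by parts in Simons' inequality. Our use of Bishop's theorem and of a comparison of intrinsic and extrinsic distances parallels theirs. For free boundary minimal surfaces, Fraser and Li \cite{FL} use graphs and Schauder estimates, as Fish does. Wehrheim \cite{W} proves mean value inequalities with Neumann conditions on a flat half-space.

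A pointwise Simons inequality would in general involve $\nab R$ and $\nab^3J$, which the hypotheses of \cite{F1} do not control. We therefore keep the Codazzi equation as a first order Cauchy--Riemann equation, a viewpoint which goes back to Hopf. Lemma \ref{lem:bochner} is a localized form of the classical Bochner--Kodaira identity; a normalized version of the one-form used there appears in Zhang's recent genus bounds \cite{Z}. What we contribute is the observation that $B(e,e)$, in the frame of Lemma \ref{lem:local}, satisfies the hypotheses of Lemma \ref{lem:bochner} up to the boundary.

The idea behind Theorem A is classical. Our test function is a superposition of the functions $(r^2-\beta^2)_+$ which underlie the usual proofs \cite{Si,CM}, and arguments with a single vector field are surveyed in \cite{Br}. Integrating in $r$ beforehand removes the coarea formula, the regular values, and the lemma on functions of bounded variation used in \cite{F1}.

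\section{Preliminaries}

This section fixes the notation and records the identities which distinguish $J$-curves from other surfaces.

\subsection{Definitions and notation}\label{sec:def}

The setting is that of \cite{F1}. Thus $(M^{2n},J,g)$ is smooth and compact, possibly with boundary, and $J$ is a $g$-orthogonal almost complex structure. Let $\nab$ be the Levi-Civita connection and $R$ its curvature. Ambient tensors are measured in the operator norm. We let $\inj(p)$ be the supremum of the radii of balls which $\exp_p$ embeds in $M\setminus\partial M$. A \emph{Lagrangian} is a compact embedded submanifold $L$ with $J(TL)=TL^\perp$ and $\partial L=L\cap\partial M$. All Lagrangians are assumed totally geodesic.

\begin{definition}[$J$-curves]
A \emph{$J$-curve} is a smooth map $u:S\to M$ from a surface, which is an immersion with $J$-invariant tangent planes off a closed discrete set. The induced conformal structure is required to extend smoothly across that set. Put $\partial_0S=u^{-1}(\partial M)$. The curve has
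\begin{itemize}
\item \emph{Type 0} if $S$ is compact and $\partial S=\partial_0S$;
\item \emph{Type 1} if $S$ is compact and $\partial S=\partial_0S\cup\partial_1S$, with $\partial_1S$ mapped to a Lagrangian $L=L_1$;
\item \emph{Type 2} if $S$ has finite area, $\partial S=\partial_0S\cup\partial_1S\cup\partial_2S$, with $\partial_iS$ mapped to transverse Lagrangians $L_i$, and $u$ is proper over $M\setminus(L_1\cap L_2)$.
\end{itemize}
Corners occur only where two of these parts of $\partial S$ meet.
\end{definition}

We identify $TS$ with its image in $u^*TM$, and write $\top$ and $\perp$ for tangential and normal parts. Gradients, Laplacians and integrals are taken on $S$ with respect to $u^*g$ unless marked otherwise. Vector fields along $u$ are differentiated with the ambient connection $\nab$. Green's formula is conformally invariant, so it can be applied in a smooth metric of the conformal class and is unaffected by critical points of $u$.

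The \emph{$L$-adapted coordinates} at $q\in L$ are given by $(\ell,v)\mapsto\exp_{\exp_q\ell}(\tilde v)$. Here $\ell\in T_qL$, $v\in T_qL^\perp$, and $\tilde v$ is the parallel transport of $v$ along $t\mapsto\exp_q(t\ell)$. The number $\inj^L(q)$ is the supremum of the $\delta$ for which this is a chart on $\{|\ell|,|v|<\delta\}$ in which $L=\{v=0\}$.

\subsection{A mean curvature equation}

Let $B(X,Y)=(\nab_XY)^\perp$. For an orthonormal tangent frame $e_1$, $e_2=Je_1$, we write $\nab_i=\nab_{e_i}$, $B_{ij}=B(e_i,e_j)$, $|B|^2=\sum|B_{ij}|^2$ and $H=B_{11}+B_{22}$.

\begin{lemma}\label{lem:B}
At the immersed points of a $J$-curve,
\begin{equation}\label{eq:B}
B_{12}=JB_{11}+(\nab_1J)e_1,\qquad H=J(\nab_1J)e_1+(\nab_2J)e_1 .
\end{equation}
Along a boundary arc mapped to $L$, with unit tangent $\tau$, we have $\nu\perp TL$ and $\nab_\tau\tau=B(\tau,\tau)\in TL$. In particular the arc is a geodesic of $S$.
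\end{lemma}

\begin{proof}
The endomorphism $\nab_XJ$ is skew and anticommutes with $J$, so $(\nab_XJ)Y$ is orthogonal to $Y$ and $JY$. The normal part of $\nab_X(JY)$ is therefore
\[
B(X,JY)=JB(X,Y)+(\nab_XJ)Y .
\]
Taking $Y=e_1$ and $X=e_1,e_2$ gives \eqref{eq:B}. On the boundary, $\nu=\pm J\tau\perp TL$. Since $L$ is totally geodesic, $\nab_\tau\tau\in TL$. This vector is then orthogonal to $\nu$ as well as to $\tau$.
\end{proof}

The formula for $H$ is the mean curvature equation of \cite{F1}. It shows that $|H|\le2|\nab J|$, and that the hypothesis on the tensor $Q$ made there implies our hypothesis $|H|\le C/2$.

\section{Monotonicity}

In this section we construct the test function, use it to prove monotonicity for weak subsolutions, and deduce Theorem A. Fix $p\in M$ and put $\beta=\dist(p,\cdot)$ and $\rho=\beta^2/2$. The same letters denote the pull-backs of these functions to $S$.

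\subsection{The distance function}

Suppose that $|K_{sec}|\le\Lambda^2$ on $\Ball_b(p)$, where $b\le\min(\inj(p),1/\Lambda)$. By the Hessian comparison theorem \cite{P}, the eigenvalues of $\Hess_M\rho$ on this ball lie between $\Lambda\beta\cot(\Lambda\beta)$ and $\Lambda\beta\coth(\Lambda\beta)$. Hence
\begin{equation}\label{eq:hess}
|\Hess_M\rho-g|\le\tfrac12\Lambda\beta,
\end{equation}
and on a $J$-curve
\begin{equation}\label{eq:lap}
\Delta\rho=\tr_S\Hess_M\rho+\la\nab_M\rho,H\ra\ \ge\ 2-(\Lambda+|H|)\beta .
\end{equation}

\begin{lemma}\label{lem:cone}
Suppose $p\in L$, $b\le\inj(p)$, and $L\cap\Ball_b(p)$ is connected. Then
\[
L\cap\Ball_b(p)=\exp_p\{\ell\in T_pL:|\ell|<b\}.
\]
Consequently $\nab_M\rho$ is tangent to $L$ in this ball, and $\partial_\nu\rho=0$ along any boundary arc of a $J$-curve which is mapped into $L\cap\Ball_b(p)$.
\end{lemma}

\begin{proof}
The right side is a closed $n$-dimensional submanifold of $\Ball_b(p)$, and it lies in $L$ because $L$ is totally geodesic. So it is open and closed in the left side. The last claim follows from $\nu\perp TL$.
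\end{proof}

\subsection{A test function}

Given $A,\kappa,\mu\ge0$, set
\[
G(r)=r^{-2}e^{(A+\mu)r+\kappa r^2/4}.
\]

\begin{lemma}\label{lem:test}
Let $0<a<b<\inj(p)$, and suppose $\Delta\rho\ge2-A\beta$ on $\{\beta<b\}$. Define
\[
\phi=\int_{\max(\beta,a)}^b\frac{r^2-\beta^2}{2}\,G(r)\,\frac{dr}r,\qquad w=\int_{\max(\beta,a)}^bG(r)\,\frac{dr}r
\]
where $\beta<b$, and $\phi=w=0$ elsewhere. Then $\phi$ is locally $C^{1,1}$, $\nab\phi=-w\nab\rho$, and almost everywhere
\begin{equation}\label{eq:test}
\Delta\phi+\mu|\nab\phi|+\kappa\phi\ \le\ G(b)\one_{\{\beta<b\}}-G(a)\one_{\{\beta\le a\}} .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating the integral gives $\nab\phi=-w\nab\rho$. The function $w$ is locally Lipschitz and is constant on each of the sets $\{\beta\le a\}$ and $\{\beta\ge b\}$. So almost everywhere
\[
\Delta\phi=-w\Delta\rho+G(\beta)|\nab\beta|^2\one_{\{a<\beta<b\}} .
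\]
We have $|\nab\beta|\le1$, and $\beta\le r$ in both integrals. On $\{\beta<b\}$, the left side of \eqref{eq:test} is therefore at most
\[
\int_{\max(\beta,a)}^b\Big(-\frac2r+A+\mu+\frac{\kappa r}2\Big)G(r)\,dr+G(\beta)\one_{\{\beta>a\}} .
\]
The integrand is $G'(r)$, and \eqref{eq:test} follows.
\end{proof}

\begin{proposition}[Weak subsolutions]\label{prop:mono}
Let $\Sigma$ be an open subset of a $J$-curve, possibly containing boundary points, and let $0<a<b<\inj(p)$. Suppose that $\{\beta\le b\}\cap\Sigma$ is compact. Where $\beta<b$, suppose that $\Delta\rho\ge2-A\beta$ on $\Sigma$ and that $\partial_\nu\rho=0$ on $\Sigma\cap\partial S$. Let $f\ge0$ be a $C^1$ function on $\Sigma$ such that
\begin{equation}\label{eq:weak}
\int\la\nab f,\nab\phi\ra\le\int f\,(\kappa\phi+\mu|\nab\phi|)
\end{equation}
for all Lipschitz $\phi\ge0$ with compact support in $\Sigma$ (they need not vanish on $\partial S$). Then, on $\Sigma$,
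\begin{equation}\label{eq:mono}
G(a)\int_{\{\beta\le a\}}f\ \le\ G(b)\int_{\{\beta<b\}}f .
\end{equation}
\end{proposition}

\begin{proof}
The function $\phi$ of Lemma \ref{lem:test} has $\partial_\nu\phi=0$. Thus \eqref{eq:weak} says that
\[
0\le\int f\,(\Delta\phi+\mu|\nab\phi|+\kappa\phi).
\]
Now apply \eqref{eq:test}.
\end{proof}

\subsection{Proof of Theorem A}

Take $A=C$, $\mu=0$ and $\kappa=\lambda b^{-2}$. Since $(1-x^2)/4\le(1-x)/2$ for $x=a/b$, inequality \eqref{eq:mono} implies the assertion. By continuity of $G$, it suffices to prove \eqref{eq:mono} with any $b'\in(a,b)$ in place of $b$. By \eqref{eq:lap} with $\Lambda=C/2$ we have $\Delta\rho\ge2-C\beta$, and Lemma \ref{lem:cone} gives $\partial_\nu\rho=0$. In Types 0 and 1, Green's formula gives \eqref{eq:weak}, and Proposition \ref{prop:mono} applies.

In Type 2 we cut off near $p$. Lemma \ref{lem:cone} and transversality show that $p$ is the only point of $L_1\cap L_2$ in $\Ball_b(p)$. So $\{\epsilon\le\beta\le b'\}$ is compact for each $\epsilon>0$. Let $\chi=\min\{1,(\beta/\epsilon-1)_+\}$, let $\phi$ be the test function for $a$ and $b'$, and put $Z=f\nab\phi-\phi\nab f$. Then
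\[
\Div Z\le f(\Delta\phi+\kappa\phi),\qquad\la Z,\nu\ra\ge0,\qquad\la\nab\chi,\nab\phi\ra\le0 .
\]
The divergence theorem for $\chi Z$, together with \eqref{eq:test}, gives
\[
G(a)\int_{\{\beta\le a\}}\chi f\ \le\ G(b')\int_{\{\beta<b'\}}\chi f+\int\phi\,|\nab\chi|\,|\nab f| .
\]
As $\epsilon\to0$, $\chi$ increases to $1$ off the countable set $u^{-1}(p)$. For $f=1$ the last term is absent. Since $S$ has finite area, we obtain $\Area\{\beta\le a\}=O(a^2)$ as $a\to0$. Hence $\int|\nab\chi|^2$ stays bounded. For general $f$ the last term is then at most a constant times $\|\nab f\|_{L^2(\{\epsilon<\beta<2\epsilon\})}$, which tends to zero. This proves Theorem A. \qed

\begin{remark}\label{rem:corrections}
The statements in \cite{F1} read $\Delta f\ge-\lambda b^2f$, while the proof there uses $\Delta f\ge-\lambda b^{-2}f$. For $b\le1$ the first implies the second. For large $b$ the first is insufficient, as is shown by $f=(1-|z|^2)_+^3$ on $\mathbb C$, which satisfies $\Delta f\ge-14f$. Also, Theorem 2 of \cite{F1} omits the condition $\partial_\nu f=0$ assumed in the lemma on which it rests. The function $e^{-\operatorname{Im}z}$ on the upper half-plane shows that a boundary condition is needed. Finally, the assumption $f\in W^{2,\infty}$ made there implies $\int|\nab f|^2<\infty$, because the area is finite.
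\end{remark}

\section{Regularity of the second fundamental form}\label{sec:reg}

We now prove Theorem C. We first treat a curve whose curvature is already bounded, and remove that assumption by scaling in Section \ref{sec:proofC}. Until then, $u$ is an immersed $J$-curve of Type 0 or 1, and $\zeta_0\in S$ is a point such that
\begin{equation}\tag{$*$}
\begin{gathered}
\text{the geometry is $\Lambda$-bounded on $\Ball_1(u(\zeta_0))$ with $\Lambda\le1$,}\\
\text{and $|B|\le1$ on $D_1(\zeta_0)$.}
\end{gathered}
\end{equation}
Put $D=D_{1/32}(\zeta_0)$, and let $d$ denote intrinsic distance. In Type 0, $\partial_1S$ is empty. The constants implied by $\lesssim$ and $O(\cdot)$ are absolute unless we say otherwise.

\subsection{Curves of bounded curvature}

\begin{lemma}\label{lem:local}
Under assumption $(*)$:
\begin{enumerate}
\item $\Area(D)\lesssim1$;
\item $\dist(u(x),u(y))\ge\frac12d(x,y)$ for all $x,y\in D$;
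\item there is an orthonormal tangent frame $e_1$, $e_2=Je_1$ on $D$ such that $e_1$ is tangent to $\partial_1S$ and $|\nab e_i|\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ball $D_1(\zeta_0)$ misses $\partial_0S$, and $\partial_1S$ is geodesic. So shortest paths between points of $D$ are geodesics. (Extend the metric across the boundary; a geodesic cuts a small convex ball into convex halves.)

(1) By the Gauss equation, the curvature of $D$ is at least $-2$. Bishop's comparison \cite{P}, applied along the shortest geodesics from $\zeta_0$, bounds $\Area(D)$ by the area of a ball of the same radius in the plane of curvature $-2$.

(2) Center $\rho$ at $u(x)$, and let $\gamma$ be a shortest unit speed geodesic from $x$ to $y$. Along it $\beta<1/16$, so by \eqref{eq:hess}
\[
(\rho\circ\gamma)''=\Hess_M\rho(\dot\gamma,\dot\gamma)+\la\nab_M\rho,B(\dot\gamma,\dot\gamma)\ra\ge1-\tfrac32\beta\ge\tfrac14 .
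\]
Integrating twice gives $\beta(\gamma(t))\ge t/2$.

(3) If $D$ meets $\partial_1S$, choose $\zeta_1\in D\cap\partial_1S$ and a unit vector $v$ tangent to the boundary at $\zeta_1$. Otherwise choose any unit tangent vector $v$ at $\zeta_1=\zeta_0$. Center $\rho$ at $q=\exp_{u(\zeta_1)}(-v/4)$, and set $V=\nab_M\rho$. On $D$ we have $|V|\le1/2$ and, by \eqref{eq:hess}, $|\nab V|\le5/4$. The intrinsic covariant derivative of $V^\top$ therefore has norm at most $|\nab V|+|B||V|\le2$. Since $V^\top(\zeta_1)=v/4$, it follows that $|V^\top|\ge1/8$ on $D$. Put
\[
e_1=V^\top/|V^\top| .
\]
The intrinsic derivatives of $e_1$ and $e_2$ are bounded, and so is $B$. Hence $|\nab e_i|\lesssim1$. If $D$ meets $\partial_1S$, then $q\in L$, and $V$ is tangent to $L$ by Lemma \ref{lem:cone}. Thus $\la V,\nu\ra=0$, and $e_1$ is tangent to the boundary.
\end{proof}

\begin{lemma}[Mean value inequality]\label{lem:mv}
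Let $\Sigma=D_s(\zeta)\subset D$ with $s\le1/32$, and let $f\ge0$ be a $C^1$ function satisfying \eqref{eq:weak} on $\Sigma$. Then
\[
f(\zeta)\lesssim s^{-2}\int_\Sigma f,
\]
with a constant depending only on $\kappa$ and $\mu$.
\end{lemma}

\begin{proof}
For $x\in D_{s/4}(\zeta)$ and $0<t\le s/4$, put
\[
\Sigma_t(x)=\Sigma\cap u^{-1}\big(\Ball_t(u(x))\big),\qquad m(x,t)=t^{-2}\int_{\Sigma_t(x)}f .
\]
By Lemma \ref{lem:local}(2), the part of $\Sigma$ mapped to the closed ball of radius $t$ about $u(x)$ is compact. Suppose that $x\in\partial_1S$, or that $\Sigma_t(x)$ misses $\partial_1S$. By \eqref{eq:lap} and Lemma \ref{lem:cone}, Proposition \ref{prop:mono} then applies with $p=u(x)$ and $A=3$. It gives
\[
m(x,a)\lesssim m(x,t)\quad\text{for }0<a\le t .
\]
Since $\lim_{a\to0}m(x,a)\ge\frac\pi2f(x)$, it also gives $f(x)\lesssim m(x,t)$.

This proves the lemma if $\zeta\in\partial_1S$, or if $\Sigma_{s/16}(\zeta)$ misses $\partial_1S$. Otherwise choose $y\in\Sigma\cap\partial_1S$ which minimizes $h=\dist(u(\zeta),u(y))$. Then $0<h<s/16$ and $y\in D_{s/8}(\zeta)$. The set $\Sigma_h(\zeta)$ misses $\partial_1S$ and lies in $\Sigma_{2h}(y)$. Hence
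\[
f(\zeta)\lesssim m(\zeta,h)\le4\,m(y,2h)\lesssim m(y,s/4)\le16s^{-2}\int_\Sigma f .\qedhere
\]
\end{proof}

\subsection{A Cauchy--Riemann inequality}

We use the frame of Lemma \ref{lem:local}, and define the connection coefficients $\theta_i=O(1)$ by $\nab_ie_1=\theta_ie_2+B_{i1}$. Then $[e_2,e_1]=\theta_1e_1+\theta_2e_2$. Put
\[
\sigma=B_{11}.
\]
By Lemma \ref{lem:B}, $|B|\lesssim|\sigma|+\Lambda$, and $\sigma$ is tangent to $L$ along $\partial_1S$.

\begin{lemma}\label{lem:codazzi}
On $D$ we have $\nab_2\sigma=J\nab_1\sigma+O(|\sigma|+\Lambda)$.
\end{lemma}

\begin{proof}
The normal part of the definition of $R(e_2,e_1)e_1$ is the Codazzi equation
\[
(\nab_2B_{11}-\nab_1B_{12})^\perp=(R(e_2,e_1)e_1)^\perp+\theta_1(B_{11}-B_{22})+2\theta_2B_{12}.
\]
The tangential parts are given by $\la\nab_kB_{ij},e_l\ra=-\la B_{ij},B_{kl}\ra$. As $|B|\le1$ and $\Lambda\le1$, it follows that $\nab_2\sigma=\nab_1B_{12}+O(|B|+\Lambda)$. Differentiating the first formula in \eqref{eq:B} gives
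\[
\nab_1B_{12}=J\nab_1\sigma+(\nab_1J)\sigma+\nab_1\big((\nab_1J)e_1\big).
\]
The last two terms are $O(\Lambda)$, since $|\nab e_1|\lesssim1$.
\end{proof}

\begin{lemma}\label{lem:bochner}
Let $\xi$ be a smooth section of $u^*TM$ over an open set $\Sigma\subset D$, tangent to $L$ along $\partial_1S$. Let $f=|\xi|^2+\epsilon^2$ with $\epsilon>0$, and suppose that
\[
|\nab_2\xi-J\nab_1\xi|\le N\sqrt f .
\]
Then for every Lipschitz $\phi\ge0$ with compact support in $\Sigma$,
\begin{equation}\label{eq:bochner}
\int\la\nab f,\nab\phi\ra+2\int\phi\,|\nab_1\xi|^2\ \le\ N'\int f\,(\phi+|\nab\phi|),
\end{equation}
where $N'$ depends only on $N$. In particular $f$ satisfies \eqref{eq:weak} with $\kappa=\mu=N'$.
\end{lemma}

\begin{proof}
Implied constants here depend on $N$. Consider the one-form
\[
\alpha(X)=\la J\xi,\nab_X\xi\ra .
\]
Along $\partial_1S$ both $\xi$ and $\nab_1\xi$ are tangent to $L$, because $L$ is totally geodesic. Since $L$ is Lagrangian, $\alpha$ restricts to zero on the boundary. Stokes' theorem gives
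\begin{equation}\label{eq:stokes}
\int d\phi\wedge\alpha+\int\phi\,d\alpha=0 .
\end{equation}
By hypothesis, $\alpha(e_1)=-\frac12e_2f+O(f)$ and $\alpha(e_2)=\frac12e_1f+O(f)$. Therefore
\[
(d\phi\wedge\alpha)(e_1,e_2)=\tfrac12\la\nab f,\nab\phi\ra+O(f|\nab\phi|).
\]
Using the hypothesis again, with $|\nab J|\le1$ and $|R|\le1$, we find
\begin{align*}
d\alpha(e_1,e_2)&=\la\nab_1(J\xi),\nab_2\xi\ra-\la\nab_2(J\xi),\nab_1\xi\ra+\la J\xi,R(e_1,e_2)\xi\ra\\
&=2|\nab_1\xi|^2+O\big(\sqrt f\,|\nab_1\xi|+f\big)\\
&\ge|\nab_1\xi|^2-O(f).
\end{align*}
Substituting these two estimates in \eqref{eq:stokes} proves the lemma.
\end{proof}

\subsection{Proof of Theorem C}\label{sec:proofC}

Assume $(*)$ for a moment longer. By Lemmas \ref{lem:codazzi} and \ref{lem:bochner}, the function $f=|\sigma|^2+\Lambda^2$ satisfies \eqref{eq:weak} on $D$ with absolute constants. Lemmas \ref{lem:mv} and \ref{lem:local}(1) then give
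\begin{equation}\label{eq:unit}
|B(\zeta_0)|^2\lesssim f(\zeta_0)\lesssim\int_Df\lesssim\int_{D_1(\zeta_0)}|B|^2+\Lambda^2 .
\end{equation}

Now assume only the hypotheses of Theorem C. Let $m$ be the maximum of $(r-d(\zeta,\cdot))|B|$ on the closure of $D_r(\zeta)$, and let it be attained at $\zeta_0$. Then $m\ge r|B(\zeta)|$, and we may suppose $m>0$. Put
\[
s=r-d(\zeta,\zeta_0),\qquad t=\frac{s}{2\max(1,m)} .
\]
On $D_t(\zeta_0)$ we have $r-d(\zeta,\cdot)\ge s/2$, so $t|B|\le2tm/s\le1$. Moreover
\[
t|B(\zeta_0)|=\tfrac12\min(1,m).
\]
Replacing $g$ by $t^{-2}g$ multiplies $|B|$ and $\Lambda$ by $t$, and preserves $\int|B|^2$. Since $t\Lambda\le1$ and $\Ball_t(u(\zeta_0))\subset\Ball_r(u(\zeta))$, assumption $(*)$ holds in the new metric. In terms of $g$, inequality \eqref{eq:unit} reads
\[
\tfrac14\min(1,m^2)\lesssim\int_{D_t(\zeta_0)}|B|^2+\Lambda^2t^2\le\int_{D_r(\zeta)}|B|^2+\Lambda^2r^2 .
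\]
This proves Theorem C. \qed

\medskip

We next recover the formulation of \cite{F1}. Let $M^\delta=\{\dist(\cdot,\partial M)\ge\delta\}$, and let $S_r(\zeta)$ be the component of $u^{-1}(\Ball_r(u(\zeta)))$ which contains $\zeta$. Theorems 5 and 6 of \cite{F1} assume $C^{2,\alpha}$ bounds in place of the weaker bounds below.

\begin{corollary}\label{cor:fish}
Given $C,\delta,c>0$ and $n$, there is $\hbar\in(0,\delta)$ for which the following is true. Suppose that at every point of $M^{2\delta}$ we have $\inj\ge\delta$, and that the components of $g$ and $J$ in normal coordinates have $C^2$ norm at most $C$ near the origin. In Type 1, suppose also that at every point of $L\cap M^{2\delta}$ we have $\inj^L\ge\delta$, and that the components of $g$ in $L$-adapted coordinates have $C^1$ norm at most $C$ on $\{|\ell|,|v|<3\delta/4\}$. Let $u$ be an immersed $J$-curve of Type 0 or 1, let $u(\zeta)\in M^{3\delta}$, and let $0<r<\hbar$. Then
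\[
\int_{S_r(\zeta)}|B|^2\le\hbar\quad\Longrightarrow\quad\max_{0\le s\le r}\Big(s^2\sup_{S_{r-s}(\zeta)}|B|^2\Big)\le c^2,
\]
and
\[
|B(\zeta)|\ge\frac1r\quad\Longrightarrow\quad\int_{S_r(\zeta)}|B|^2\ge\hbar .
\]
\end{corollary}

\begin{proof}
We first check that the geometry is $\Lambda$-bounded on $M^{2\delta}$ for some $\Lambda=\Lambda(C,\delta,n)$. The tensors $R$, $\nab J$ and $\nab^2J$ are bounded by evaluating them at the center of normal coordinates. In $L$-adapted coordinates at $q$ we have $g_{ij}(0)=\delta_{ij}$. So $g$ is at least a quarter of the Euclidean metric on a coordinate ball of radius $r_1=r_1(C,\delta,n)\le\delta/2$, and this ball contains $\Ball_{r_1/2}(q)$. Every point of $L\cap\Ball_{r_1/2}(q)$ is thus joined to $q$ by a minimizing geodesic in $L$. This gives the connectedness condition when $1/\Lambda\le r_1/2$.

Choose $\hbar<\min(\delta,1/\Lambda)$ with $C_*(\hbar+\Lambda^2\hbar^2)<\min(1,c^2)$. If $x\in S_{r-s}(\zeta)$, then $D_s(x)\subset S_r(\zeta)$ and $\Ball_s(u(x))\subset M^{2\delta}$. The first implication is \eqref{eq:main} on $D_s(x)$, and the second is \eqref{eq:main} on $D_r(\zeta)$.
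\end{proof}

\section{Graphs with a priori bounds}

In this last section we prove Theorem B by applying Lemmas \ref{lem:mv} and \ref{lem:bochner} to the derivatives of $\sigma$. After multiplying $g$ by a constant which depends only on $\epsilon$ and the ambient geometry, we may assume $(*)$ at $\zeta_0=\zeta$. Here ``bounded'' means bounded in terms of those data and the order of differentiation. In particular $R$, $J$, the field $V$ of Lemma \ref{lem:local}, and all their ambient derivatives are bounded.

\subsection{Higher derivatives}

Put $\sigma_k=\nab_1^k\sigma$. Each $\sigma_k$ is tangent to $L$ along $\partial_1S$, because $e_1$ is tangent to the boundary and $L$ is totally geodesic. Say that an expression has \emph{order $k$} if it is built by sums, products and contractions from the ambient tensors just listed, from $e_1$ and $\la V,e_1\ra^{-1}$, and from $\sigma_0,\dots,\sigma_k$. Recall that $\la V,e_1\ra\ge1/8$. By \eqref{eq:B} and the formula
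\[
\theta_i=\frac{\la\nab_iV,e_2\ra+\la V,B_{i2}\ra}{\la V,e_1\ra},
\]
the quantities $B_{ij}$, $\theta_i$ and $\nab_ie_j$ have order $0$. So applying $\nab_1$ to an expression of order $k$ gives one of order $k+1$ which is affine in $\sigma_{k+1}$.

Define $E_k=\nab_2\sigma_k-J\sigma_{k+1}$. The formulas in the proof of Lemma \ref{lem:codazzi} show that $E_0$ has order $0$. Commuting $\nab_2$ with $\nab_1$ gives
\[
E_{k+1}=\nab_1E_k+(\nab_1J+\theta_1+\theta_2J)\sigma_{k+1}+\theta_2E_k+R(e_2,e_1)\sigma_k .
\]
By induction, $E_{k+1}$ has order $k+1$ and is affine in $\sigma_{k+1}$.

Suppose that $\sigma_0,\dots,\sigma_k$ are bounded on $D_s(\zeta_0)\subset D$. Then $E_k$ is bounded there, so Lemma \ref{lem:bochner} applies to $\xi=\sigma_k$ with $f=|\sigma_k|^2+1$. Take $\phi=\chi^2$ in \eqref{eq:bochner}, where $\chi$ is a Lipschitz cutoff function. Since $|\nab f|$ is at most a bounded multiple of $1+|\sigma_{k+1}|$, the Cauchy--Schwarz inequality bounds $\int\chi^2|\sigma_{k+1}|^2$.

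Next, $|E_{k+1}|$ is at most a bounded multiple of $1+|\sigma_{k+1}|$. So Lemmas \ref{lem:bochner} and \ref{lem:mv} apply to $\xi=\sigma_{k+1}$, and turn this $L^2$ bound into a pointwise bound on any smaller ball. Using radii which decrease from $1/32$ to $1/64$, we conclude that every $\sigma_k$ is bounded on $D_{1/64}(\zeta_0)$.

Because $\nab_2\sigma_k=J\sigma_{k+1}+E_k$, every iterated derivative of $e_i$ or $B_{ij}$ along the frame has finite order. All of these are therefore bounded, and so is $\nab^kB$.

\subsection{The parameterization}

Consider first Type 0. Choose normal coordinates $\Phi=(x^1,\dots,x^{2n})$ at $u(\zeta_0)$ whose first two axes span the tangent plane, and put $\pi=(x^1,x^2)\circ u$. By the previous step, all iterated derivatives of the $x^j$ along the frame are bounded near $\zeta_0$. The differential of $\pi$ is an isometry at $\zeta_0$. Hence $\pi$ is a local diffeomorphism with $|d\pi^{-1}|\le2$ on a ball $D_{2r_0}(\zeta_0)$ of uniform radius.

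Each segment from the origin of length less than $r_0$ lifts through $\pi$ to a path from $\zeta_0$ in this ball. The endpoints of the lifts define a smooth right inverse $\psi$ of $\pi$ on the disk of radius $r_0$. The map $\tilde u=\Phi\circ u\circ\psi$ has the required form, and $d\tilde u^i(0)=0$ for $i\ge3$. The coordinate fields $\partial_s,\partial_t$ are combinations of $e_1,e_2$ whose coefficients are the entries of the inverse of the matrix $(e_ix^j)_{i,j\le2}$. All frame derivatives of these coefficients are bounded, and hence so are all derivatives of $\tilde u$.

If $\zeta_0\in\partial_1S$, use $L$-adapted coordinates in which $\partial_{x^1}$ is tangent to the boundary at $\zeta_0$ and $\partial_{x^2}$ is the inward conormal. Then $\pi$ maps the nearby part of $\partial_1S$ into $\{x^2=0\}$. Segments along this axis lift along the boundary. Segments into $\{x^2>0\}$ lift into the interior, and cannot meet the boundary again. The same construction thus defines $\psi$ on the upper half-disk, with the same bounds. This proves Theorem B. \qed

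\end{document}
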